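\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mtilde}{\widetilde{\mathcal M}}
\newcommand{\Ctilde}{\widetilde{\mathcal C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The contraction morphism for $A_r$-stable curves via unprojection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pernice proved that the contraction morphism embeds the stack $\Mtilde_{g,n+1}^r$ of $(n+1)$-pointed $A_r$-stable curves as an open substack of the universal curve over $\Mtilde_{g,n}^r$, and he described its image. We give a short proof of this theorem. Near the contracted component, a family of curves is the graph of one function with a simple pole along the last marking, and the equations of this graph depend only on the contracted family.
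\end{abstract}

\maketitle

\section*{Introduction}

Many inductive arguments on moduli of curves start from Knudsen's theorem that $\Mbar_{g,n+1}$ is the universal curve over $\Mbar_{g,n}$, see \cite{Knu1}. The isomorphism is called contraction and its inverse is called stabilization. The delicate one is stabilization, which is built from the dual of the ideal of a section. Knudsen controls it by means of stably reflexive modules and of the versal deformation of a pointed node (\cite{Knu1}, \cite{Knu2}). In \cite{Ile}, Ile developed these tools further and extended the construction to plane curve singularities.

Stacks of curves with worse singularities than nodes were used by Di Lorenzo, Pernice and Vistoli in \cite{DiLorPerVis} to compute integral Chow rings. With a view to the Chow ring of $\Mbar_3$, Pernice introduced in \cite{Per} the stack $\Mtilde_{g,n}^r$ of $A_r$-stable curves, whose study is continued in \cite{GorModPer}. Theorem 2.5 of \cite{Per} says that contraction identifies $\Mtilde_{g,n+1}^r$ with the open locus of smooth points, nodes and cusps in the universal curve. Its proof, the only one we know of, first develops a theory of minimal contractions, using normal generation of pluricanonical bundles and Grothendieck duality. The inverse is then constructed as a blowup of the universal family, and its fibers are computed on a versal deformation.

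The purpose of this note is to prove the theorem without these tools. Let $X\to C$ be the contraction of a family, and let $q$ be the image of the last marking $p$. Over an affine neighborhood of $q$ there is a function $t$ on $X$ with a simple pole along $p$. Multiplication by $t$ sends the ideal $I$ of $q$ to regular functions on $C$. If we call this homomorphism $\theta$, then $X$ is cut out in $C\times\PP^1$, over that neighborhood, by the equations
\[
\xi\, t=\theta(\xi),\qquad \xi\in I.
\]
Moreover, $t$ can be normalized in exactly one way so that $\theta$ is a homomorphism chosen in advance from a local equation of $C$. This one statement gives both the uniqueness and the existence of a family with prescribed contraction. It holds over any base, and it treats nodes, cusps and collisions of markings together. No result of \cite{Per}, \cite{Knu1} or \cite{Ile} is used.

Several ingredients are borrowed. Contracting with the powers of the log canonical bundle is Knudsen's idea, and we do it first over a field, as Behrend and Manin do in Proposition 3.10 of \cite{BehMan}. The equations above are those of the Kustin--Miller unprojection \cite{KusMil}, in the form given by Papadakis and Reid in \cite{PapRei}. In our setting they describe Knudsen's stabilization in coordinates. The formula for $\theta$ is known, see Theorem 4.3 of \cite{Pap} and, for nodes, \cite{Knu2}; Lemma \ref{lem:chart} is an elementary version of the lemma of Knudsen generalized in \cite{Ile}. For nodal curves, Esteves and Pacini \cite{EstPac} also recover a family from a line bundle of degree one on the contracted components. Our contribution is the argument through the normalized function $t$, which makes it unnecessary to compute the fibers of the stabilization or to compare dualizing sheaves in families.

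\subsection*{Outline of the paper}

In Section \ref{sec:1} we recall the definitions and construct the contraction morphism. Section \ref{sec:2} contains two lemmas of commutative algebra: the first produces $\theta$ and the second describes the ring defined by the equations above. In Section \ref{sec:3} we construct $t$ and deduce the main result, Theorem \ref{theo:main}. For $r=0$ and $r=2$ the description of the image in \cite{Per} needs a small correction, which is explained in Remark \ref{rem:small-r}.

\section{Contractions of pointed $A_r$-stable curves}\label{sec:1}

We fix nonnegative integers $g,n,r$ with $2g-2+n>0$. All schemes are over a field of characteristic $0$ or greater than $r+1$, and they need not be noetherian. The letter $k$ denotes an algebraically closed field. We identify a section with its image.

\begin{definition}
A closed point of a curve over $k$ has \emph{type $A_h$} if its complete local ring is $k[[x,y]]/(y^2-x^{h+1})$. For $h=0,1,2,3$ these are smooth points, nodes, cusps and tacnodes.

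An \emph{$n$-pointed $A_r$-stable curve} of genus $g$ over $S$ is a proper, flat, finitely presented morphism $C\to S$ with sections $q_1,\dots,q_n$, subject to the following conditions on each geometric fiber. The fiber is a reduced connected curve of arithmetic genus $g$ whose points have type $A_h$ with $h\le r$, the $q_i$ are distinct smooth points, and $\omega_C(q_1+\dots+q_n)$ is ample.
\end{definition}

These curves form the stack $\Mtilde_{g,n}^r$. An object of the universal curve $\Ctilde_{g,n}^r$ is such a curve with one more section $q$, on which there is no condition. Both stacks are algebraic, but we will only need their definitions. We write objects of $\Ctilde_{g,n}^r$ as $(C,\Delta,q)$ and objects of $\Mtilde_{g,n+1}^r$ as $(X,\Sigma,p)$, where $\Delta=q_1+\dots+q_n$ and $\Sigma=p_1+\dots+p_n$ stand for the first $n$ ordered markings. The fibers are Gorenstein, so $L:=\omega_{X/S}(\Sigma)$ is a line bundle compatible with base change.

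\begin{definition}
We denote by $\Ctilde^{\circ}\subset\Ctilde_{g,n}^r$ the substack of objects such that, in every geometric fiber, one of the following holds:
\begin{itemize}
\item $q$ is a smooth point outside $\Delta$;
\item $q$ is a point of $\Delta$ or a node, and $r\geq 1$;
\item $q$ is a cusp, and $r\geq 3$.
\end{itemize}
\end{definition}

We begin with a single curve, where the contraction can be written down by hand.

\begin{lemma}\label{lem:field}
Let $(X,\Sigma,p)$ be an object of $\Mtilde_{g,n+1}^r(k)$.
\begin{enumerate}[\upshape(i)]
\item For $m\gg0$, the bundle $L^m$ is globally generated and $H^1(X,L^m)=0$.
\item The natural morphism $c\colon X\to C:=\Proj\bigoplus_{m\ge0} H^0(X,L^m)$ is surjective. With $\Delta:=c(\Sigma)$ and $q:=c(p)$, the triple $(C,\Delta,q)$ is an object of $\Ctilde^\circ(k)$.
\item Either $c$ is an isomorphism, or it contracts the component $E$ through $p$ to $q$ and maps $X\setminus E$ isomorphically onto $C\setminus q$. In the second case $E\simeq\PP^1$ and $\deg(Z+\Sigma|_E)=2$, where $Z$ is the schematic intersection of $E$ with the union $Y$ of the other components.
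\end{enumerate}
Moreover, every object of $\Ctilde^\circ(k)$ arises in this way.
\end{lemma}

\begin{proof}
If $L$ is ample, then $c$ is an isomorphism and (i)--(iii) are clear. Suppose it is not. Since $L(p)$ is ample, $L$ has degree $0$ on $E$ and is ample on $Y$, which is nonempty because $\deg L>0$. A point of type $A_h$ with more than one branch has $h=2e-1$, and it is the same thing as two smooth branches glued along a subscheme of length $e$. Hence $Z$ is a nonzero effective divisor in the smooth loci of both $E$ and $Y$, and adjunction gives
\begin{equation}\label{eq:adj}
L|_E\simeq\omega_E(Z+\Sigma|_E),\qquad L|_Y\simeq\omega_Y(Z+\Sigma|_Y).
\end{equation}
The first formula forces $E\simeq\PP^1$ and $\deg(Z+\Sigma|_E)=2$.

Let $\nu\colon Y\to C'$ be the finite morphism which pinches $Z$ to a point $q$, so that $\cO_{C'}\subset\nu_*\cO_Y$ consists of the functions that are constant on $Z$. We extend it to $c'\colon X\to C'$ by sending $E$ to $q$, and we put $\Delta=c'(\Sigma)$. There are three possibilities:
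\[
\begin{array}{c|c|c}
Z & X\text{ along }Z & q\in C'\\ \hline
z & \text{a node} & \text{a smooth point, lying in }\Delta\\
z_1+z_2 & \text{two nodes} & \text{a node}\\
2z & \text{a tacnode} & \text{a cusp}
\end{array}
\]
In each of them we have
\begin{equation}\label{eq:pinch}
\nu^*\omega_{C'}(\Delta)\simeq L|_Y,\qquad c'_*\cO_X=\cO_{C'},\qquad R^1c'_*\cO_X=0.
\end{equation}
The first formula follows from \eqref{eq:adj}, because $Z$ is the conductor of $\nu$ in the last two cases. The other two follow by pushing forward the exact sequence
\[
0\to\cO_X\to\cO_Y\oplus\cO_E\to\cO_Z\to0.
\]
Thus $C'$ has genus $g$ and $(C',\Delta,q)$ is an object of $\Ctilde^\circ(k)$.

A generator of $L|_E\simeq\cO_E$ extends to a neighborhood of $E$ in $X$, since it is enough to extend its restriction to $Z$ to a neighborhood of $Z$ in $Y$. Therefore $M:=c'_*L$ is a line bundle with $c'^*M=L$. It is ample because $\nu^*M=L|_Y$ is. By \eqref{eq:pinch} we have $H^i(X,L^m)=H^i(C',M^m)$. This proves (i) and identifies $c$ with $c'$, whence (ii) and (iii).

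Finally, let $(C,\Delta,q)$ be in $\Ctilde^\circ(k)$. If $q$ is smooth and outside $\Delta$, take $X=C$. Otherwise let $\nu\colon Y\to C$ be the normalization at $q$, let $Z$ be the schematic fiber $\nu^{-1}(q)$, and glue $E=\PP^1$ to $Y$ along an embedding $Z\hookrightarrow E$. Choose $p\in E\setminus Z$ and, if $q=q_i$, move the $i$-th marking to a third point of $E$. The resulting curve $X$ is as in the table, with $C'=C$, and its singularities are allowed by the definition of $\Ctilde^\circ$. Formulas \eqref{eq:adj} and \eqref{eq:pinch} hold as before. They show that $X$ is connected of genus $g$ and that $L(p)$ is ample, while $L$ has degree $0$ on $E$.
\end{proof}

The passage to families only requires cohomology and base change.

\begin{proposition}\label{prop:family}
Let $(\pi\colon X\to S,\Sigma,p)$ be an object of $\Mtilde_{g,n+1}^r$. Then $C:=\Proj_S\bigoplus_{m\ge0}\pi_*L^m$ is proper, flat and finitely presented over $S$. The natural map $c\colon X\to C$ is a morphism, and its formation commutes with base change. It satisfies $c_*\cO_X=\cO_C$ and $R^1c_*\cO_X=0$, and it is an isomorphism over the complement of $q:=c\circ p$.
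\end{proposition}

\begin{proof}
The statement is local on $S=\Spec A$. By Lemma \ref{lem:field}(i) and cohomology and base change, we may assume that a positive power $N$ of $L$ is globally generated and has no $H^1$ on the fibers. For $m\geq1$ the bundle $N^m$ is a quotient of a direct sum of copies of $N$. The fibers are curves, so $N^m$ has no $H^1$ on them either. It follows that $R:=A\oplus\bigoplus_{m\geq1}H^0(X,N^m)$ is flat over $A$ and commutes with base change.

As $N$ is globally generated, $c\colon X\to C=\Proj R$ is defined everywhere, and $R$ is a finitely presented module over $\operatorname{Sym}R_1$. For $A$ noetherian this is Serre's finiteness theorem, applied to the direct image of $\cO_X$ in $\PP(R_1)$. In general, $X$ and $N$, with the two properties above, come from a noetherian subring of $A$. So $C$ is proper and finitely presented, and it is covered by the affine open sets $D_+(\sigma)$ with $\sigma\in R_1$.

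The preimage of $D_+(\sigma)$ is the locus $X_\sigma$ where $\sigma$ does not vanish, and
\[
H^i(X_\sigma,\cO_X)=\varinjlim_m H^i(X,N^m),
\]
where the transition maps are multiplication by $\sigma$. This is the ring of $D_+(\sigma)$ for $i=0$, and it is zero for $i=1$. Finally, over $C\setminus q$ the morphism $c$ is proper and quasi-finite by Lemma \ref{lem:field}(iii). Hence it is finite there, and it is an isomorphism because $c_*\cO_X=\cO_C$.
\end{proof}

We call $c$ the \emph{contraction} of $X$. By Lemma \ref{lem:field}(ii), sending $(X,\Sigma,p)$ to $C$ with the images of the sections defines the \emph{contraction morphism}
\[
\gamma\colon\Mtilde_{g,n+1}^r\longrightarrow\Ctilde^\circ\subset\Ctilde_{g,n}^r .
\]
It is the morphism of \cite{Per}, where the same $\Proj$ is formed with the powers of $L^4$.

\begin{remark}\label{rem:factor}
Since $c$ is closed and surjective and $c_*\cO_X=\cO_C$, the ringed space $C$ is the quotient of $X$ by the fibers of $c$. So a morphism of schemes from $X$ which sends each fiber of $c$ to a point factors uniquely through $c$.
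\end{remark}

\section{Unprojection of a section}\label{sec:2}

In this section $(C,\Delta,q)$ is an object of $\Ctilde_{g,n}^r$ over $S=\Spec A$. Given an affine open subset $U=\Spec B$ of $C$ containing $q$, we denote by $I\subset B$ the ideal of $q$ and by $J\subset B$ the ideal of $\Delta\cap U$. Then $B=A\oplus I$, the ideal $I$ is finitely generated, and $J$ is invertible. Both ideals commute with base change, because $B/I$ and $B/J$ are flat over $A$. We let $J$ act on $I$ by multiplication.

\begin{definition}
A \emph{chart} is a pair $(U,\theta)$, with $U$ as above and $\theta\in\Hom_B(I,J)$, such that the map
\[
J\oplus A\longrightarrow\Hom_B(I,J),\qquad (j,a)\longmapsto j+a\theta
\]
is bijective, and remains so after every base change $A\to A'$.
\end{definition}

\begin{lemma}\label{lem:chart}
Charts exist Zariski-locally on $S$.
\end{lemma}

\begin{proof}
Fix $s\in S$. We may shrink $U$ around $q(s)$ at will, provided that we shrink $S$ with it. In particular we may assume that $J$ is free. The statement only involves the $B$-module structure of $J$, so we replace $J$ by $B$.

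Embed $U$ in $\mathbb A^d_A$ with $d\geq2$. The tangent space of $U_s$ at $q(s)$ has dimension at most $2$, so $d-2$ of the equations of $U$ have independent differentials there. After shrinking, they define a smooth $S$-scheme $\Spec P$ of relative dimension $2$. Its closed subscheme $U$ is flat and finitely presented over $S$, and it is a Cartier divisor in each fiber. Hence it is a relative Cartier divisor \cite[Tag 062Y]{StProj}. Shrinking again, we have $B=P/(f)$ with $f$ a nonzerodivisor, and $q$ is defined in $\Spec P$ by \'etale coordinates $x,y$, which form a regular sequence. All of this is preserved by base change. Since $f$ vanishes on $q$, we can write
\[
f=\alpha y-\beta x,\qquad \alpha,\beta\in P.
\]
The $P$-module $I=(x,y)/(f)$ is presented by the generators $[x],[y]$ and the two relations $y[x]=x[y]$ and $\beta[x]=\alpha[y]$. So we can define $\theta\colon I\to B$ by
\[
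\theta(x)=\alpha,\qquad\theta(y)=\beta .
\]

To prove surjectivity, let $\varphi\in\Hom_B(I,B)$ and lift $\varphi(x),\varphi(y)$ to $\alpha',\beta'\in P$. Then $\alpha'y-\beta'x=wf$ for some $w\in P$, that is, $(\alpha'-w\alpha)y=(\beta'-w\beta)x$. As $x,y$ is a regular sequence, $(\alpha',\beta')=z(x,y)+w(\alpha,\beta)$ for some $z\in P$. Thus $\varphi\in B+B\theta$. For $\xi\in I$ the homomorphism $\xi\theta$ is multiplication by $\theta(\xi)$, so $B+B\theta=B+A\theta$.

To prove injectivity, suppose $z+a\theta=0$ with $z\in P$ and $a\in A$. Then $zx+a\alpha=\lambda f$ and $zy+a\beta=\mu f$ for some $\lambda,\mu\in P$. Eliminating $z$ and cancelling $f$, we get $a=\lambda y-\mu x$. Restriction to $q$ gives $a=0$. Then $x$ divides $\lambda$, and $zx=\lambda f$ shows that $z\in(f)$.
\end{proof}

\begin{definition}
The \emph{unprojection} of a chart $(U,\theta)$ is $U_\theta:=\Proj G\subset U\times\PP^1$, where
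\[
G:=B[u,v]\big/\big(\xi v-\theta(\xi)u\ :\ \xi\in I\big),\qquad \deg u=\deg v=1.
\]
We use $v/u$ as the coordinate on $\PP^1$.
\end{definition}

\begin{remark}\label{rem:unproj}
The following facts can be read off the equations. The scheme $U_\theta$ is projective and finitely presented over $U$, and it commutes with base change on $S$. Its subscheme $\{u=0\}$ is $q\times\{\infty\}$. It contains $(\Delta\cap U)\times\{0\}$, because $\theta(I)\subset J$. Finally, $U_\theta\to U$ is an isomorphism over $U\setminus q$: where some $\xi\in I$ is invertible, the equations reduce to $v=\xi^{-1}\theta(\xi)u$.
\end{remark}

\begin{lemma}\label{lem:basis}
For every $m\geq0$, the natural map
\[
Bu^m\oplus Au^{m-1}v\oplus\dots\oplus Av^m\longrightarrow G_m
\]
is bijective. In particular $U_\theta$ is flat over $S$.
\end{lemma}

\begin{proof}
This is division with remainder. Since $\theta$ is $B$-linear, the relations of degree $m$ are exactly the forms
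\[
\sum_{l=1}^m\big(\xi_lv-\theta(\xi_l)u\big)u^{m-l}v^{l-1},\qquad \xi_1,\dots,\xi_m\in I.
\]
Take any form of degree $m$ in $B[u,v]$. Because $B=A\oplus I$, there is exactly one way to choose $\xi_m,\xi_{m-1},\dots,\xi_1$, in this order, so that subtracting the relation leaves the coefficient of $u^{m-l}v^l$ in $A$ for all $l\geq1$.
\end{proof}

\begin{remark}
Here is what the construction does to the cusp $f=y^2-x^3$. We can take $\theta(x)=y$ and $\theta(y)=x^2$. With $t=v/u$, the equations are $xt=y$ and $yt=x^2$. Eliminating $y$ leaves the tacnode $x(x-t^2)=0$.
\end{remark}

\section{The contraction morphism is an open immersion}\label{sec:3}

We now show that every family is the unprojection of its contraction.

\begin{proposition}\label{prop:key}
Let $(X,\Sigma,p)$ be an object of $\Mtilde_{g,n+1}^r$ over $S=\Spec A$, with contraction $c\colon X\to C$. Let $(U,\theta)$ be a chart of $(C,\Delta,q)$, and put $V=c^{-1}(U)$. Then there is exactly one $U$-isomorphism $V\simeq U_\theta$ which carries $p$ to $q\times\{\infty\}$ and $\Sigma\cap V$ to $(\Delta\cap U)\times\{0\}$.
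\end{proposition}

\begin{proof}
The statement is local on $S$, so we assume that $\cO(p)|_p$ is trivial. Proposition \ref{prop:family} gives $H^0(V,\cO)=B$ and $H^1(V,\cO)=0$. Hence a generator of $\cO(p)|_p$ lifts to some $\tau\in H^0(V,\cO(p))$. For any such $\tau$, the power $\tau^m$ generates $\cO(mp)|_p$, and induction on $m$ gives
\begin{equation}\label{eq:poles}
H^0(V,\cO(mp))=B\oplus A\tau\oplus\dots\oplus A\tau^m ,
\end{equation}
where each $A\tau^l$ is free of rank one. Since $c$ maps $\Sigma\cap V$ isomorphically onto $\Delta\cap U$, we can subtract an element of $B$ from $\tau$ to make it vanish on $\Sigma\cap V$. Then $H^0(V,\cO(p-\Sigma))=J\oplus A\tau$. The elements of $I$ vanish on $p$, so multiplication defines an $A$-linear map
\begin{equation}\label{eq:mult}
J\oplus A\tau=H^0(V,\cO(p-\Sigma))\longrightarrow\Hom_B(I,J)=J\oplus A\theta .
\end{equation}
It is the identity on $J$, and it sends $\tau$ to some $j+a\theta$.

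We claim that $a$ is a unit. Otherwise it vanishes at a geometric point $s$ of $S$. On $V_s$, the section $\tau-j$ of $\cO(p)$ is then killed by $I$, so it vanishes outside $c^{-1}(q)$. On the other hand it is nonzero at $p$. If $c_s$ is an isomorphism, this is absurd. If not, we use the notation of Lemma \ref{lem:field}(iii). The section vanishes on the reduced curve $Y\cap V_s$, hence on $Z$, and it vanishes on $\Sigma|_E$. Its restriction to $E\simeq\PP^1$ is thus a nonzero section of a line bundle of degree $1$ which vanishes on a divisor of degree $2$. This is again absurd, and the claim follows.

So \eqref{eq:mult} is bijective: there is a unique $t\in H^0(V,\cO(p-\Sigma))$ such that
\begin{equation}\label{eq:t}
\xi\,t=\theta(\xi)\qquad\text{for all }\xi\in I,
\end{equation}
namely $t=a^{-1}(\tau-j)$. It generates $\cO(p)|_p$, so \eqref{eq:poles} holds with $t$ in place of $\tau$. Comparing with Lemma \ref{lem:basis}, we see that $u\mapsto1$, $v\mapsto t$ defines an isomorphism of graded $B$-algebras
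\[
G\simeq\bigoplus_{m\geq0}H^0(V,\cO(mp)).
\]
By Lemma \ref{lem:field}(iii), $\cO(p)$ is ample on every fiber of the proper, finitely presented morphism $V\to U$. Hence it is ample on $V$ \cite[9.6.4]{EGA}, and $V$ is the $\Proj$ of the right-hand side. This gives an isomorphism $(c,t)\colon V\to U_\theta$ with the required properties.

Any other such isomorphism has the form $(c,t')$, where $t'$ is the pullback of $v/u$. Then $t'$ lies in $H^0(V,\cO(p-\Sigma))$ and satisfies \eqref{eq:t}, so $t'=t$.
\end{proof}

We apply the proposition twice: over the base to get uniqueness, and on the geometric fibers to get existence.

\begin{theorem}\label{theo:main}
The contraction morphism
\[
\gamma\colon\Mtilde_{g,n+1}^r\longrightarrow\Ctilde_{g,n}^r
\]
is an open immersion with image $\Ctilde^\circ$. In particular, if $r=1$ or $r\geq3$, its image is the open locus $\Ctilde_{g,n}^{r,\leq2}$ where the section $q$ has type $A_h$ with $h\leq2$.
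\end{theorem}

\begin{proof}
First we check that $\Ctilde^\circ$ is open. Let $(C,\Delta,q)$ be an object of $\Ctilde_{g,n}^r(S)$ and let $\mathcal I$ be the ideal sheaf of $q$. Then $\cO_C/(\operatorname{Fitt}_1\Omega_{C/S}+\mathcal I^3)$ is a finite $\cO_S$-module which commutes with base change. At a geometric point where $q$ has type $A_h$, its fiber is $k[x]/(x^h,x^3)$. By semicontinuity the conditions $h\leq1$ and $h\leq2$ are open, and so is the condition $q\notin\Delta$. For each $r$, one of these three conditions defines $\Ctilde^\circ$.

Next we prove that $\gamma$ is fully faithful. Let $X$ and $X'$ be objects over $S$, and use a given isomorphism $\gamma(X)\simeq\gamma(X')$ to identify both contractions with $(C,\Delta,q)$. By Remark \ref{rem:factor}, we have to show that there is exactly one $C$-isomorphism $X\simeq X'$ preserving the sections. This is local on $S$, so we may choose a chart $(U,\theta)$. Over $U$ there is exactly one such isomorphism, by Proposition \ref{prop:key}. Over $C\setminus q$ both contractions are isomorphisms, so there is exactly one there too, and the two agree on the overlap.

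Lastly, we show that every object $(C,\Delta,q)$ of $\Ctilde^\circ(S)$ is in the essential image. By full faithfulness, local solutions glue, so we may again choose a chart $(U,\theta)$. Glue $U_\theta$ and $C\setminus q$ along $U\setminus q$ to get a proper morphism $b\colon X\to C$. By Remark \ref{rem:unproj} and Lemma \ref{lem:basis}, $X$ is proper, flat and finitely presented over $S$. It has the section $p:=q\times\{\infty\}$, and each $q_i$ has a lift $p_i$ which is $q_i\times\{0\}$ over $U$.

Let $s$ be a geometric point of $S$. By Lemma \ref{lem:field}, the fiber $(C_s,\Delta_s,q_s)$ is the contraction of some $(n+1)$-pointed $A_r$-stable curve $X'$. Proposition \ref{prop:key}, applied to $X'$ and to the chart $(U_s,\theta_s)$, gives a $C_s$-isomorphism $X'\simeq X_s$ preserving the markings. Hence $(X,\Sigma,p)$ is an object of $\Mtilde_{g,n+1}^r(S)$, and $b_s$ is the contraction of $X_s$ for every $s$. By Remark \ref{rem:factor}, $b$ factors through a morphism $\gamma(X)\to C$. This morphism preserves the sections and is an isomorphism on every geometric fiber. Both curves are flat and finitely presented over $S$, so it is an isomorphism \cite[17.9.5]{EGA}.
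\end{proof}

\begin{remark}\label{rem:small-r}
In Theorem 2.5 of \cite{Per} the image is given as $\Ctilde_{g,n}^{r,\leq2}$ with no restriction on $r$. Two values have to be treated apart, as the table in the proof of Lemma \ref{lem:field} shows. The point $q$ can be a cusp only if $X$ has a tacnode, so for $r=2$ the image is the locus $h\leq1$. It can lie in $\Delta$ only if $X$ has a node, so for $r=0$ the image is the complement of the markings.
\end{remark}

\begin{thebibliography}{DiLorPerVis}

\bibitem[BehMan]{BehMan} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem[DiLorPerVis]{DiLorPerVis} A. Di Lorenzo, M. Pernice and A. Vistoli, \emph{Stable cuspidal curves and the integral Chow ring of $\Mbar_{2,1}$}, arXiv:2108.03680.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

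\bibitem[EstPac]{EstPac} E. Esteves and M. Pacini, \emph{Semistable modifications of families of curves and compactified Jacobians}, arXiv:1406.1239.

\bibitem[GorModPer]{GorModPer} D. Gori, L. Modin and M. Pernice, \emph{The local geometry of the stack of $A_r$-stable curves}, arXiv:2603.29853.

\bibitem[Ile]{Ile} R. Ile, \emph{Stably reflexive modules and a lemma of Knudsen}, arXiv:1110.3909.

\bibitem[Knu1]{Knu1} F. F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Knu2]{Knu2} F. F. Knudsen, \emph{A closer look at the stacks of stable pointed curves}, arXiv:1106.1588.

\bibitem[KusMil]{KusMil} A. Kustin and M. Miller, \emph{Constructing big Gorenstein ideals from small ones}, J. Algebra \textbf{85} (1983), 303--322.

\bibitem[Pap]{Pap} S. Papadakis, \emph{Kustin--Miller unprojection with complexes}, arXiv:math/0111195.

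\bibitem[PapRei]{PapRei} S. Papadakis and M. Reid, \emph{Kustin--Miller unprojection without complexes}, arXiv:math/0011094.

\bibitem[Per]{Per} M. Pernice, \emph{The moduli stack of $A_r$-stable curves}, arXiv:2302.10877.

\bibitem[StProj]{StProj} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
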